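\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $T1$ theorem for compactness]{A short proof of the $T1$ theorem for compactness of Calder\'on-Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mitkovski and Stockdale's theorem that a Calder\'on-Zygmund operator $T$ is compact on $L^2(\R^n)$ exactly when it is weakly compact and $T1,T^*1\in\CMO(\R^n)$. The proof uses averages over the standard dyadic grid and tests $T$ only on pairs of cubes of equal size. It needs no smooth wavelets, no reduction to the case $T1=T^*1=0$, and no Riesz-Kolmogorov criterion, and it does not quote the $T1$ theorem for boundedness.
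\end{abstract}

\maketitle

\section{Introduction}

A Calder\'on-Zygmund operator is a bounded operator $T$ on $L^2(\R^n)$ such that, for compactly supported $f\in L^2(\R^n)$ and almost every $x$ outside the support of $f$,
$$
Tf(x)=\int_{\R^n}K(x,y)f(y)\,dy.
$$
Here $K$ is a Calder\'on-Zygmund kernel: for some $C_K,\delta>0$, it obeys $|K(x,y)|\le C_K|x-y|^{-n}$ off the diagonal, and
\begin{equation}\label{smoothness}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C_K\frac{|x-x'|^\delta}{|x-y|^{n+\delta}}
\end{equation}
for $|x-x'|\le\frac12|x-y|$. David and Journ\'e \cite{DJ} determined which singular integrals are of this type.

\begin{thmA}
A singular integral operator $T$ with a Calder\'on-Zygmund kernel is bounded on $L^2(\R^n)$ exactly when it is weakly bounded and $T1,T^*1\in\BMO(\R^n)$.
\end{thmA}

The first counterpart for compactness is due to Villarroya \cite{V}. It involves additional decay conditions on $K$, which define the so-called compact Calder\'on-Zygmund kernels.

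\begin{thmB}
A Calder\'on-Zygmund operator $T$ is compact on $L^2(\R^n)$ exactly when it has a compact Calder\'on-Zygmund kernel, satisfies a weak compactness condition, and has $T1,T^*1\in\CMO(\R^n)$.
\end{thmB}

Mitkovski and Stockdale \cite{MS} found a characterization with no extra condition on the kernel. Our purpose is to give a simpler proof of their result, whose terms are defined in Section \ref{preliminaries}.

\begin{thm}\label{main}
For a Calder\'on-Zygmund operator $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is compact on $L^2(\R^n)$;
\item $T$ is weakly compact and $T1,T^*1\in\CMO(\R^n)$.
\end{enumerate}
\end{thm}

The proof in \cite{MS} first subtracts two smooth paraproducts, which one must know to be Calder\'on-Zygmund operators, to arrange that $T1=T^*1=0$. It then quotes the almost-diagonal estimate for the wavelet coefficients of such an operator at all pairs of scales, and finishes with a weighted Schur test and a Riesz-Kolmogorov theorem for continuous frames. Fragkos, Green, and Wick \cite{FGW} gave another proof, which covers multilinear operators. It combines the same kind of coefficient estimate with wavelet averaging and the Riesz-Kolmogorov criterion. See \cite{BLOT} for a formulation by $L^2$ testing conditions and \cite{SW} for a bi-parameter extension.

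None of these steps is needed here. We write $T$ as the sum of its two triangular parts with respect to the dyadic martingale differences, and expand each part in an absolutely convergent series of compact operators. The kernel is estimated once, by applying \eqref{smoothness} to two separated cubes of the same size. Different scales interact only in an elementary inequality for translates of step functions, which does not involve $T$. We quote only basic facts about $\BMO(\R^n)$ and dyadic averages and, for necessity, Uchiyama's description of $\CMO(\R^n)$.

The expansion comes from the theory of boundedness. It is a form of the decompositions of Figiel \cite{F90} and of Beylkin, Coifman, and Rokhlin \cite{BCR}; see \cite{CM} for a continuous predecessor and \cite{GH} for a randomized version. The logarithmic bound in Lemma \ref{translation} is an $L^2$ form of an estimate of Figiel \cite{F88}. Deducing compactness from that of dyadic model operators is also a known idea: with random grids, it is used in \cite{CLSY} for bilinear operators with compact kernels and in \cite{HO} for commutators. Our argument for necessity is essentially the one in \cite{FGW}. What we add is the observation that condition (2) makes each term of Figiel's expansion compact, which leads to a brief, self-contained proof on a single grid.

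Section \ref{preliminaries} contains the definitions and the plan of the proof. In Section \ref{dyadic}, we prove two lemmas about dyadic averages. In Section \ref{T1section}, we apply them to prove Theorem \ref{main}.

\section{Preliminaries}\label{preliminaries}

Both the $L^2(\R^n)$ norm and the corresponding operator norm are denoted by $\|\cdot\|$, and $\DD(\R^n)$ is the space of test functions. Unless indicated otherwise, the constants implied by $\lesssim$ depend only on $n$, $\delta$, $C_K$, and $\|T\|$. The adjoint $T^*$ is a Calder\'on-Zygmund operator with kernel $\overline{K(y,x)}$.

For $a>0$ and $b\in\R^n$, put $f_{(a,b)}:=a^{-n/2}f((\cdot-b)/a)$. We write $(a,b)\to\infty$ when $(a,b)$ leaves every compact subset of $(0,\infty)\times\R^n$, or equivalently, when its hyperbolic distance to $(1,0)$ tends to infinity.

\begin{defin}[\cite{MS}]
We call a bounded operator $T$ on $L^2(\R^n)$ weakly compact if
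$$
\lim_{(a,b)\to\infty}\sup_{g\in\BB}|\langle Tf_{(a,b)},g_{(a,b)}\rangle|=0
$$
whenever $\BB$ is a bounded subset of $\DD(\R^n)$ and $f\in\BB$.
\end{defin}

\noindent Since $T$ is bounded, $f\mapsto f_{(a,b)}$ is unitary, and $\DD(\R^n)$ is dense, weak compactness implies
\begin{equation}\label{weak}
\lim_{(a,b)\to\infty}\langle Tf_{(a,b)},g_{(a,b)}\rangle=0\qquad\text{for all }f,g\in L^2(\R^n).
\end{equation}
Note that \eqref{weak} passes from $T$ to $T^*$.

A cube is a set $Q=b+a[0,1)^n$. Its translates $Q\dotplus m:=Q+am$, $m\in\Z^n$, tile $\R^n$. Let $\langle f\rangle_Q$ be the average of $f$ over $Q$, and set
$$
O_Qf:=(f-\langle f\rangle_Q)\chi_Q.
$$
By the John-Nirenberg inequality, we may take $\|\beta\|_{\BMO}:=\sup_Q|Q|^{-1/2}\|O_Q\beta\|$ as the norm of $\BMO(\R^n)$. As usual, $T1$ is the element of $\BMO(\R^n)$ determined by
\begin{equation}\label{T1def}
\langle T1,h\rangle=\lim_{r\to\infty}\langle T\theta_r,h\rangle\qquad\text{for }h\in\DD(\R^n)\text{ with }\int h=0,
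\end{equation}
where $\theta_r:=\theta(\cdot/r)$ and $\theta\in\DD(\R^n)$ equals $1$ near the origin.

The space $\CMO(\R^n)$ is the closure of $\DD(\R^n)$ in $\BMO(\R^n)$. It has several equivalent descriptions, including the one by vanishing Carleson measures recalled in \cite[Section 2]{MS}. For necessity, we use the following one from \cite[Section 3]{U}.

\begin{lemma}[Uchiyama]\label{uchiyama}
A function $\beta\in\BMO(\R^n)$ lies in $\CMO(\R^n)$ if and only if $|Q|^{-1}\int_Q|\beta-\langle\beta\rangle_Q|$ tends to $0$ uniformly as $|Q|\to0$, uniformly as $|Q|\to\infty$, and as any fixed cube is translated to infinity.
\end{lemma}

Let $\QQ_k$ be the set of dyadic cubes of side $2^{-k}$, and let $\QQ:=\bigcup_{k\in\Z}\QQ_k$. Define
$$
E_kf:=\sum_{Q\in\QQ_k}\langle f\rangle_Q\chi_Q,\qquad \Delta_k:=E_{k+1}-E_k,\qquad \Delta_Qf:=\chi_Q\Delta_kf\quad(Q\in\QQ_k).
$$
In $L^2(\R^n)$ we have $E_kf\to f$ as $k\to\infty$ and $E_kf\to0$ as $k\to-\infty$, and the $\Delta_Q$ are mutually orthogonal projections that sum to the identity. Also, $\Delta_Q=\Delta_QO_R$ whenever $Q\subseteq R$.

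Our plan is to use the telescoping identity
\begin{equation}\label{telescope}
E_{k+1}TE_{k+1}-E_kTE_k=\Delta_kTE_{k+1}+(\Delta_kT^*E_k)^*.
\end{equation}
In computing $\Delta_kTE_{k+1}f$ on a cube $Q\in\QQ_k$, we replace $E_{k+1}f$ by the constant $\langle f\rangle_Q$. This produces a paraproduct with symbol $T1$, together with one error term for each translate $Q\dotplus m$. The second term of \eqref{telescope} is treated in the same way.

\section{Two lemmas on dyadic averages}\label{dyadic}

The first lemma will control the error terms.

\begin{lemma}\label{translation}
If $f\in L^2(\R^n)$, $m\in\Z^n$, and $i\in\{0,1\}$, then
$$
\Big(\sum_{k\in\Z}\|(E_{k+i}f)(\cdot+2^{-k}m)-E_kf\|^2\Big)^{1/2}\lesssim\log(2+|m|)\|f\|.
$$
\end{lemma}

\begin{proof}
Since $\sum_k\|E_{k+1}f-E_kf\|^2=\|f\|^2$, we may assume that $i=0$.

Let $u\in L^2(\R^n)$ be constant on each dyadic cube of side $\ell$, and let $h\in\R^n$. If $u(x+h)\ne u(x)$, then both $x$ and $x+h$ lie in the set $N$ of points within distance $|h|$ of the boundary of one of these cubes. As $N$ fills a proportion at most $2n|h|/\ell$ of each cube,
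$$
\|u(\cdot+h)-u\|\le2\|u\chi_N\|\lesssim\min(1,|h|/\ell)^{1/2}\|u\|.
$$
Apply this to each term of $E_kf=\sum_{j\ge1}\Delta_{k-j}f$, with $h=2^{-k}m$ and $\ell=2^{j-k-1}$. By Minkowski's inequality, the left side of the desired estimate is at most a constant times
\[
\sum_{j\ge1}\min(1,2^{-j}|m|)^{1/2}\Big(\sum_{k\in\Z}\|\Delta_{k-j}f\|^2\Big)^{1/2}\lesssim\log(2+|m|)\|f\|.\qedhere
\]
\end{proof}

The second lemma concerns the dyadic paraproduct
$$
\Pi_\beta f:=\sum_{Q\in\QQ}\langle f\rangle_Q\Delta_Q\beta=\sum_{k\in\Z}(E_kf)(\Delta_k\beta).
$$
It is well known. We include the proof, which begins with the usual Carleson embedding argument.

\begin{lemma}\label{paraproduct}
The operator $\Pi_\beta$ is compact on $L^2(\R^n)$ for every $\beta\in\CMO(\R^n)$.
\end{lemma}

\begin{proof}
For $R\in\QQ$ we have $\sum_{Q\subseteq R}\|\Delta_Q\beta\|^2\le\|O_R\beta\|^2\le\|\beta\|_{\BMO}^2|R|$. The maximal dyadic cubes $R$ with $|\langle f\rangle_R|^2>t$ are disjoint and lie in $\{(Mf)^2>t\}$, where $M$ is the dyadic maximal operator. Hence
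$$
\|\Pi_\beta f\|^2=\int_0^\infty\sum_{Q:\,|\langle f\rangle_Q|^2>t}\|\Delta_Q\beta\|^2\,dt\le\|\beta\|_{\BMO}^2\|Mf\|^2\le4\|\beta\|_{\BMO}^2\|f\|^2.
$$
By density, it is therefore enough to treat $\beta\in\DD(\R^n)$. In that case $f\mapsto(E_kf)(\Delta_k\beta)$ has finite rank, and its norm is at most
$$
\|\Delta_k\beta\|_{L^\infty}\lesssim\min\big(2^{-k}\|\nabla\beta\|_{L^\infty},\,2^{kn}\|\beta\|_{L^1}\big),
$$
which is summable over $k\in\Z$.
\end{proof}

\section{Proof of the $T1$ theorem for compactness}\label{T1section}

The next lemma is our only use of the kernel. It serves both directions of Theorem \ref{main}.

\begin{lemma}\label{kernel}
Let $T$ be a Calder\'on-Zygmund operator and $Q$ a cube. If $m\in\Z^n$ and $u\in L^2(\R^n)$ vanishes outside $Q\dotplus m$, then
\begin{equation}\label{decay}
\|O_QTu\|\lesssim(1+|m|)^{-n-\delta}\|u\|.
\end{equation}
Moreover, with absolute convergence in $L^2(\R^n)$,
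\begin{equation}\label{T1sum}
O_QT1=\sum_{m\in\Z^n}O_QT\chi_{Q\dotplus m}.
\end{equation}
\end{lemma}

\begin{proof}
For $|m|\le3\sqrt n$, \eqref{decay} follows from the boundedness of $T$. Let $|m|>3\sqrt n$, and let $a$ be the side of $Q$. If $x,x'\in Q$ and $y\in Q\dotplus m$, then $|x-y|\ge\frac23a|m|\ge2|x-x'|$. So \eqref{smoothness} gives
$$
|Tu(x)-Tu(x')|\lesssim\frac{a^\delta}{(a|m|)^{n+\delta}}\|u\|_{L^1}\le|m|^{-n-\delta}|Q|^{-1/2}\|u\|
$$
for almost all $x,x'\in Q$, and \eqref{decay} follows.

By \eqref{decay} and dominated convergence, $O_QT\theta_r=\sum_mO_QT(\theta_r\chi_{Q\dotplus m})$ tends in $L^2(\R^n)$ to the right side of \eqref{T1sum} as $r\to\infty$. Pairing with mean-zero test functions supported in $Q$ and using \eqref{T1def} identifies the limit as $O_QT1$.
\end{proof}

We can now show that the triangular parts of $T$ are compact.

\begin{prop}\label{triangular}
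Let $T$ be a Calder\'on-Zygmund operator that satisfies \eqref{weak} and has $T1\in\CMO(\R^n)$. For $i\in\{0,1\}$, the series $\sum_{k\in\Z}\Delta_kTE_{k+i}$ converges strongly to a compact operator on $L^2(\R^n)$.
\end{prop}

\begin{proof}
For $f\in L^2(\R^n)$, $Q\in\QQ_k$, and $m\in\Z^n$, put
$$
u_{Q,m}:=(E_{k+i}f-\langle f\rangle_Q)\chi_{Q\dotplus m}.
$$
Split $E_{k+i}f$ over the cubes $Q\dotplus m$. Since $\Delta_Q=\Delta_QO_Q$, \eqref{T1sum} gives
\begin{equation}\label{expansion}
\Delta_QTE_{k+i}f=\langle f\rangle_Q\Delta_QT1+\sum_{m\in\Z^n}\Delta_QTu_{Q,m}.
\end{equation}
We claim that the operators $S_mf:=\sum_{Q\in\QQ}\Delta_QTu_{Q,m}$ are compact and have summable norms.

Let $V_Q$ be the span of the indicators of the $2^n$ dyadic children of $Q$, and let $\tau(Q,m)$ be the norm of the map $\Delta_QT\colon V_{Q\dotplus m}\to V_Q$. Observe that $u_{Q,m}\in V_{Q\dotplus m}$ and that
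$$
\sum_{Q\in\QQ_k}\|u_{Q,m}\|^2=\|(E_{k+i}f)(\cdot+2^{-k}m)-E_kf\|^2.
$$
By the orthogonality of the $\Delta_Q$ and Lemma \ref{translation}, every family $\FF\subseteq\QQ$ therefore satisfies
\begin{equation}\label{tail}
\Big\|\sum_{Q\in\FF}\Delta_QTu_{Q,m}\Big\|\lesssim\Big(\sup_{Q\in\FF}\tau(Q,m)\Big)\log(2+|m|)\|f\|.
\end{equation}
Taking $\FF=\QQ$ and using \eqref{decay}, we get $\|S_m\|\lesssim(1+|m|)^{-n-\delta}\log(2+|m|)$, which is summable over $\Z^n$.

Now fix $m$ and $\varepsilon>0$, and write $Q=b+a[0,1)^n$. The normalized indicators of the children form orthonormal bases of $V_{Q\dotplus m}$ and $V_Q$, and $\Delta_Q$ is the orthogonal projection onto a subspace of $V_Q$. Thus
$$
\tau(Q,m)\le\sum_{g,h}|\langle Tg_{(a,b)},h_{(a,b)}\rangle|,
$$
where $g$ and $h$ run over the normalized indicators of the children of $m+[0,1)^n$ and of $[0,1)^n$, respectively. By \eqref{weak}, this finite sum is less than $\varepsilon$ for $(a,b)$ outside a compact set, and hence for all but finitely many $Q\in\QQ$. The exceptional cubes contribute a finite-rank operator to $S_m$, and by \eqref{tail} the others contribute an operator of norm $\lesssim\varepsilon\log(2+|m|)$. So $S_m$ is compact, and the claim is proved.

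By the claim and Lemma \ref{paraproduct}, $A:=\Pi_{T1}+\sum_mS_m$ is compact. Identity \eqref{expansion} says that $\Delta_QAf=\Delta_QTE_{k+i}f$ for $Q\in\QQ_k$. Summing over all $Q$ gives $Af=\sum_k\Delta_kTE_{k+i}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (2). Both $T$ and $T^*$ satisfy the hypotheses of Proposition \ref{triangular}, so
$$
A:=\sum_{k\in\Z}\Delta_kTE_{k+1}\qquad\text{and}\qquad B:=\sum_{k\in\Z}\Delta_kT^*E_k
$$
are compact. Sum \eqref{telescope} over $-N\le k<N$ and let $N\to\infty$ in the weak operator topology. This gives $T=A+B^*$, so $T$ is compact.

Assume (1). For bounded, compactly supported $f$ and $g$, the pairing $\langle f_{(a,b)},g\rangle$ is $O(\min(a^{n/2},a^{-n/2}))$ and vanishes when $|b|/(1+a)$ is large. By density, $f_{(a,b)}\to0$ weakly as $(a,b)\to\infty$ for every $f\in L^2(\R^n)$, and so $\|Tf_{(a,b)}\|\to0$. Weak compactness follows from the Cauchy-Schwarz inequality. Next, for $Q=b+a[0,1)^n$, \eqref{T1sum} gives
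$$
|Q|^{-1/2}\|O_QT1\|\le\sum_{m\in\Z^n}\big\|O_QT\big((\chi_{m+[0,1)^n})_{(a,b)}\big)\big\|.
$$
Each term tends to $0$ as $(a,b)\to\infty$, and is $\lesssim(1+|m|)^{-n-\delta}$ by \eqref{decay}. Hence the sum tends to $0$. The left side dominates the mean oscillation of $T1$ on $Q$, so $T1\in\CMO(\R^n)$ by Lemma \ref{uchiyama}. Since $T^*$ is also compact, $T^*1\in\CMO(\R^n)$ as well.
\end{proof}

\end{document}
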